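\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\La{\Lambda}
\def\ve{\varepsilon}
\def\cB{{\cal B}}
\def\cE{{\cal E}}
\def\cL{{\cal L}}

\begin{document}

\title{{\bf Solving anisotropic cosmologies with a massive vector field: exact construction, singularities, and emerging isotropy}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Homogeneous cosmologies with a scalar field (\emph{scalaron}) and a massive vector field (\emph{vecton}) are studied without assuming flatness or isotropy. Taking the transverse scale factor $b$ as the evolution parameter, we solve the complete system in quadratures: two free functions determine the metric, the scalaron potential, and the vecton kinetic energy $W$. Filippov's flat isotropic solution is a special case. For a prescribed convex $W$ obeying the dominant energy condition, we then find how almost every singular vecton universe begins, for any spatial curvature. The answer depends only on the \emph{self-energy of a point charge} in the corresponding massless theory. If it is finite, as in the affine model, the singularity is of Kasner type and the vecton freezes. If it is infinite, as for the Proca field, the universe \emph{oscillates infinitely many times} between a Kasner state and a would-be horizon, and the mass term never becomes negligible. For the Proca field the successive bounces obey $\ln(1/b_{j+1})=b_j^{-4+o(1)}$. Finally, we prove isotropization at late times and find its rate, including the flat case without a cosmological constant.
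\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{F19}, Filippov proposed to describe dark energy and dark matter by an affine extension of general relativity. It contains a massive vecton with a square-root kinetic term, and its cosmologies are necessarily anisotropic. The goal stated there is to solve this model at high and at low energies. The exact solution obtained in \cite{F19}, following \cite{F16}, covers the isotropic scalaron model. Anisotropy with curvature is treated by iterations, the linear vecton is solved only in a toy model with one scale factor frozen, and the nonlinear vecton is left open.

Here we treat the full anisotropic equations. We first extend the exact solution to anisotropic curved universes containing both fields (Theorem~\ref{T1}). As in \cite{F19}, the potentials are then an output of the construction. For the scalaron alone this is the cosmological version of a known method for static solutions \cite{BL,BS,CMS}. The vecton enters through its electric flux, the variable used in the vecton--scalaron duality of \cite{F11}.

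Our main result, Theorem~\ref{T2}, concerns the harder direct problem, in which the kinetic energy $W(D)$ is a given function of the electric displacement. Put
\be
{\cal I}=\int_1^\infty W(D)\,D^{-5/2}\,dD\,.
\label{I}
\ee
Finiteness of ${\cal I}$ is the condition of Born and Infeld \cite{BI} that the field energy near a point charge be finite. We prove that \emph{almost every singularity is of Kasner type if ${\cal I}<\infty$, and almost every singularity is oscillatory if ${\cal I}=\infty$}. Thus the affine vecton and its linearization have entirely different beginnings. Their late-time behavior is the same and is given in Theorem~\ref{T3}.

Several earlier results are close to Theorem~\ref{T2}. For a massless field the equations are integrable, and finite self-energy is known to allow Schwarzschild-like singularities \cite{HHK}; there are no oscillations in that case. Oscillatory singularities with several vector fields, or with charged ones, were studied in \cite{CGLY,Hen,DHS}. They are driven by electric walls, and the mass terms drop out in the analyses of \cite{Hen,DHS}. In our symmetry class there is only one electric wall, and the mass term supplies the second. The resulting cycle is an analog of the oscillatory mass inflation found numerically and by asymptotic arguments inside Yang--Mills black holes \cite{DGZ,BLM}, see also \cite{HZ}. The picture of the cycle, and the idea of a recursion between successive cycles, come from those papers. Each approach to the would-be horizon ends in the `collapse of the Einstein--Rosen bridge' of \cite{HHKS}.\footnote{Rigorous results on related models include Kasner bounces inside black holes with charged scalar hair \cite{LV}, and rotationally symmetric cosmologies with collisionless or other anisotropic matter \cite{RT,CH}. They do not cover a massive vector field.} To our knowledge, neither the oscillations of a single neutral vecton in this class nor the criterion (\ref{I}) for them have been established before.

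Section~2 gives the equations and Section~3 their exact solution. Sections~4 and~5 treat high and low energies, and the law of the oscillations is derived in the Appendix. The reader will not find inhomogeneous perturbations here: `almost every' always refers to the homogeneous class defined below. In Sections~4 and~5 the scalaron is switched off.

\section{The models and their dynamical equations}

\subsection{Linear, affine, and general vecton}

With $8\pi G=1$ and the normalizations of \cite{F19}, the Lagrangian is
\[
\sqrt{-g}\,\bigl\{R+2\cL-m^2A_iA^i-\partial_i\psi\,\partial^i\psi-v(\psi)\bigr\}\,,\qquad m>0\,,
\]
where $\cL$ is the kinetic term of the vecton. We consider the configurations
\be
ds^2=-dt^2+a^2(t)\,dz^2+b^2(t)\,d\Sigma_K^2\,,\qquad A_i\,dx^i=A(t)\,dz\,,\qquad \psi=\psi(t)\,.
\label{metric}
\ee
The surface $\Sigma_K$ has curvature $K=1,0,-1$, giving the Kantowski--Sachs and the rotationally symmetric Bianchi I and III universes.\footnote{In the notation of \cite{F19}, $a=e^\alpha$, $b=e^\beta$, $K=-3k$. Our $\rho$ and $\sigma$ are the same as there.}

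On (\ref{metric}), $\cL$ depends only on the electric field $\cE=\dot A/a$. We define the displacement $D=d\cL/d\cE$, the flux $q=b^2D$, and the energy $W(D)=D\cE-\cL$, so that $\cE=W_D$. Subscripts $D$, $b$, $s$ denote derivatives. The two models of \cite{F19} are
\be
W=\La+\tfrac12D^2\quad\textrm{(linear)}\,,\qquad W=\sqrt{\La^2+\La D^2}\quad\textrm{(affine)}\,.
\label{models}
\ee
The second corresponds to $\cL=-\La\sqrt{1-\cE^2/\La}$ with $\La>0$. In general we regard $W$ as the function defining the theory.

\subsection{Equations of motion and the shear charge}

Denote $H_a=\dot a/a$, $H_b=\dot b/b$, $\theta=H_a+2H_b$, $V=ab^2=e^{3\rho}$, $b/a=e^{3\sigma}$, and
\[
P=VH_a\,,\qquad F=VH_b\,,\qquad Y=P+2F=\dot V\,,\qquad S=P-F\,.
\]
With $\mu=m^2A^2/2a^2$ and $T=\dot\psi^2/2$, the energy density is $W+\mu+T+v/2$. The longitudinal pressure is $-W+\mu+T-v/2$, and the transverse pressure is $DW_D-W-\mu+T-v/2$. The field equations are
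\be
\dot A=a\,W_D\,,\qquad \dot q=-m^2b^2A/a\,,
\label{vec}
\ee
\be
\dot F=V(W+v/2)-Ka\,,\qquad \dot P=V(2\mu+W-DW_D+v/2)\,,
\label{FP}
\ee
\be
F(2P+F)=\tfrac13(Y^2-S^2)=V^2(W+\mu+T+v/2)-Ka^2b^2\,,
\label{con}
\ee
together with $\ddot\psi+\theta\dot\psi+\frac12\,dv/d\psi=0$. Differentiating the constraint (\ref{con}) and using (\ref{vec}), (\ref{FP}) gives
\be
\frac{d}{dt}(T+v/2)+2\theta\,T=0\,,
\label{bianchi}
\ee
which is the scalaron equation multiplied by $\dot\psi$.

By (\ref{vec}), $d(Aq)/dt=V(DW_D-2\mu)$. The anisotropic stress is therefore a total derivative, and (\ref{FP}) gives
\be
Q\equiv S+Aq\,,\qquad \dot Q=Ka\,.
\label{Q}
\ee
We call $Q$ the \emph{shear charge}.\footnote{For $K=0$ it is the Noether charge of the rescaling $a\to\lambda^{-2}a$, $b\to\lambda b$, $A\to\lambda^{-2}A$. Charges of this kind, including the curvature correction, are used in no-inner-horizon theorems, e.g.\ \cite{CLY}.}

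\section{Exact solution without flatness or isotropy}

\subsection{The $b$-representation}

On an interval where $\dot b>0$ we use $b$ as time and put $N=a/\dot b$. Then $a^2=NF/b$ and $\dot b^2=F/Nb$. Since $d\ln N/dt=(2P+F)/V-\dot F/F$, the first equation in (\ref{FP}) makes the constraint equivalent to $d\ln N/dt=V(\mu+T)/F$. Hence
\be
F_b=N\,[\,b^2(W+v/2)-K\,]\,,\qquad (\ln N)_b=\frac{m^2b^3A^2}{2F^2}+\frac{b\,\psi_b^2}{2}\,,
\label{b1}
\ee
\be
A_b=N\,W_D\,,\qquad q_b=-\frac{m^2b^3A}{F}\,,\qquad Q_b=KN\,.
\label{b2}
\ee
The equation for $Q$ replaces the one for $P$. As $2P=bF_b+F\,(bN_b/N-1)$, the definition of $Q$ reads
\be
F_b+\Bigl(\frac{N_b}{N}-\frac3b-\frac{2\,q\,q_b}{m^2b^4}\Bigr)F=\frac{2Q}{b}\,.
\label{lin}
\ee
This is a \emph{linear} equation for $F$, and it contains neither $v$ nor $W$.

\subsection{Potentials from two generating functions}

Suppose that $q(b)$ and $\psi(b)$ are known. The equation for $q$ eliminates $A/F$ from the equation for $N$. We can then integrate for $N$, $Q$ and $F$ in turn:
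\be
N=C_1\exp\int\Bigl(\frac{b\,\psi_b^2}{2}+\frac{q_b^2}{2m^2b^3}\Bigr)db\,,\qquad Q=C_2+K\int N\,db\,,
\label{sol1}
\ee
\be
F=\frac1J\Bigl(C_3+2\int JQ\,\frac{db}{b}\Bigr)\,,\qquad J=\frac{N}{b^3}\,\exp\Bigl(-\frac{2}{m^2}\int\frac{q\,q_b}{b^4}\,db\Bigr)\,,
\label{sol2}
\ee
with $C_1>0$. The remaining equations give
\be
ds^2=-\frac{Nb}{F}\,db^2+\frac{NF}{b}\,dz^2+b^2d\Sigma_K^2\,,\qquad A=-\frac{F\,q_b}{m^2b^3}\,,
\label{sol3}
\ee
\be
W=\int\frac{A_b}{N}\,D_b\,db\,,\qquad v=\frac{2}{b^2}\Bigl(\frac{F_b}{N}+K\Bigr)-2W\,.
\label{sol4}
\ee

Conversely, start from arbitrary smooth $q(b)$, $\psi(b)$ with $D_b\neq0$, $\psi_b\neq0$, on an interval where $F>0$. Then (\ref{sol4}) defines $W$ as a function of $D$ and $v$ as a function of $\psi$. Equations (\ref{b1})--(\ref{lin}) hold by construction. They imply (\ref{vec})--(\ref{con}), and (\ref{bianchi}) gives the scalaron equation. If $\psi$ is constant, (\ref{bianchi}) shows that $v$ is constant, and it can be absorbed in $W$. If $q\equiv0$, the vecton is absent. We have proved

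\begin{theorem}\label{T1}
For any $K$, $v$ and $W$, every solution has the form (\ref{sol1})--(\ref{sol4}) on each interval where $\dot b>0$. Conversely, take any smooth $\psi(b)$ and $q(b)$ such that $\psi_b\ne0$ (or $\psi$ is constant) and $(q/b^2)_b\neq0$ (or $q\equiv0$). Where $F>0$, these formulas give an exact solution together with its potentials.
\end{theorem}

For $q=K=C_2=0$ we find $a\propto b$. With $\chi=b\psi_b$ and $\alpha=\ln b$, the formulas become $H_b^2\propto\exp(-\int\chi^2d\alpha)$ and $v=H_b^2(6-\chi^2)$. This is the flat isotropic solution of \cite{F16,F19}.

\section{The high-energy regime}

From now on $T=v=0$, and $W$ is a \emph{given} smooth, even, convex function with
\be
W(0)=\La\geq0\,,\qquad W_{DD}(0)=1\,,\qquad DW_D\leq2W\,.
\label{W}
\ee
The last inequality is the dominant energy condition. Both models (\ref{models}) qualify. It follows that $W$ increases with $|D|$, at least linearly for large $|D|$, and that
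\be
|W-DW_D|\leq W\,,\quad W-DW_D\leq\La\,,\quad W\leq C(1+D^2)\,,\quad |W_D|\leq C|D|\,.
\label{Wb}
\ee
Here and below $C$, $c$ are positive constants that may depend on the solution. We write $f\asymp g$ if $cg\leq f\leq Cg$.

A prime denotes $d/d\tau=V\,d/dt$. With $M=V^2\mu=m^2b^4A^2/2$, the equations are
\be
(\ln a)'=P\,,\qquad (\ln b)'=F\,,\qquad A'=a^2b^2W_D\,,\qquad q'=-m^2b^4A\,,
\label{t1}
\ee
\be
F'=V^2W-Ka^2b^2\,,\qquad P'=2M+V^2(W-DW_D)\,.
\label{t2}
\ee
Using the constraint, $Y'$ can be written in two ways:
\be
Y'=2M+V^2(3W-DW_D)-2Ka^2b^2=\tfrac23(Y^2-S^2)+V^2(W-DW_D)\,.
\label{Y}
\ee
Since $\theta=Y/V$, the second form gives the Raychaudhuri inequality
\be
\dot\theta\leq\La-\tfrac13\theta^2-\tfrac23(H_a-H_b)^2\,.
\label{ray}
\ee
By (\ref{Wb}), the equations for $A$, $q$ grow at most linearly. Thus a solution can be continued over any finite interval of $t$ or $\tau$ on which $\ln a$ and $\ln b$ stay bounded.

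\subsection{Three types of beginning}

We call a maximal solution \emph{singular} if its past is of finite proper duration, and we put its beginning at $t=0$.

\begin{lemma}\label{L1}
A solution is singular if and only if $\theta>\sqrt{3\La}$ at some time. In that case, as $t\to0$, we have $\tau\to-\infty$, $V\to0$, and
\be
a^2b^2\leq CYV^{1/2}\,,\qquad \int_0^t a\,dt\leq CV^{1/2}\,,\qquad \int_{-\infty}^{\tau}(M+V^2W)\,d\tau<\infty\,.
\label{est}
\ee
The quantities $F,P,Q$ have finite limits $F_0,P_0,Q_0$, and $Q-Q_0=O(V^{1/2})$.
\end{lemma}

\emph{Proof.} Suppose that the past is finite and $\theta\leq\sqrt{3\La}$ throughout. By (\ref{ray}), $\theta$ is also bounded below near $t=0$, and $H_a-H_b$ is square integrable there. Then $\ln a$, $\ln b$ are bounded and the solution can be continued, a contradiction. Conversely, if $\theta>\sqrt{3\La}$ at some time, (\ref{ray}) shows that $\theta$ increases to the past and that the past is finite.

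In this region $Y>0$. Using $P=(Y+2S)/3$ and (\ref{Y}), we find
\[
\Bigl(\ln\frac a\theta\Bigr)'=P+Y-\frac{Y'}{Y}\geq\frac{2\,(Y^2+YS+S^2)}{3Y}-\frac{\La V}{\theta}\geq\frac Y2-\frac{\La V}{\theta}\,.
\]
Now $Y=(\ln V)'$, and $\int(V/\theta)\,d\tau=\int dt/\theta$ is finite. Hence $a/\theta\leq CV^{1/2}$. This gives the first two estimates in (\ref{est}), because $a^2b^2=Ya/\theta$ and $a\,dt=(a/\theta)\,dV/V$.

Next, $Y'+2Ka^2b^2\geq2M+V^2W$, where $Y$ is positive and $\int a^2b^2d\tau=\int a\,dt$ is finite. So $M+V^2W$ is integrable in $\tau$. By (\ref{t2}), $F$ and $P$ converge. If the range of $\tau$ were bounded, $\ln a$ and $\ln b$ would be bounded, which is impossible. Since $V$ is monotone and $\int V d\tau=t$ is finite, $V\to0$. The statement on $Q$ follows from (\ref{Q}). \hfill$\Box$

\medskip
For $K\leq0$ the constraint gives $\theta^2\geq3\La$, with equality only for de Sitter or Minkowski space. Every other expanding solution with $K\leq0$ is therefore singular.

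The right-hand side of (\ref{con}) is integrable in $\tau$, so $F_0(2P_0+F_0)=0$. Also $P_0+2F_0\geq0$. There remain three types of beginning:
\begin{itemize}
\item[1)] the \emph{horizon type}, $F_0=0<P_0$;
\item[2)] the \emph{Kasner type}, $F_0=-2P_0>0$;
\item[3)] the \emph{degenerate type}, $F_0=P_0=0$.
\end{itemize}
In all three, $S$ and $Aq=Q-S$ converge.

\subsection{Exceptional solutions and Liouville's theorem}

In the region $\theta>\sqrt{3\La}$, the variables $(\rho,\sigma,S,A,q)$ are coordinates on the constraint surface. A set of singular solutions is \emph{null} if its orbits fill a set of Lebesgue measure zero in these coordinates. The flow is smooth, so it is enough that the orbits cross countably many transversal sections in sets of measure zero.

Solving the constraint for $Y$ gives $Y=[S^2+3(V^2W+M-Ka^2b^2)]^{1/2}$, and the equations become
\[
\frac{d\sigma}{d\rho}=-\frac{\partial Y}{\partial S}\,,\qquad \frac{dS}{d\rho}=\frac{\partial Y}{\partial\sigma}\,,\qquad
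\frac{dA}{d\rho}=2\,\frac{\partial Y}{\partial q}\,,\qquad \frac{dq}{d\rho}=-2\,\frac{\partial Y}{\partial A}\,.
\]
The flow between the sections $\rho=-n$ thus preserves $d\sigma\,dS\,dA\,dq$.\footnote{This is the canonical measure on cosmological solutions \cite{GHS}. We use only its null sets, so no question of normalization arises.} For solutions with $F>0$ near the beginning and $b\to0$, we may also use the sections $b=e^{-n}$. In (\ref{b1}), (\ref{b2}) the derivative of each of $F,\ln N,A,q$ is independent of that variable. So this flow preserves $dF\,d\ln N\,dA\,dq$.

\begin{lemma}\label{L2}
For either family of sections, let $\cB_n$ be Borel subsets with $\sum_n{\rm vol}\,\cB_n<\infty$. The solutions that meet $\cB_n$ for infinitely many $n$ form a null set.
\end{lemma}

\emph{Proof.} Fix $j$ and consider the solutions that stay in the relevant region from the $j$-th section to the beginning. The flow from the $j$-th section to the $n$-th is injective and preserves volume. So the data on the $j$-th section that reach some $\cB_n$ with $n\geq n_0\geq j$ have volume at most $\sum_{n\geq n_0}{\rm vol}\,\cB_n$. Let $n_0\to\infty$ and take the union over $j$. \hfill$\Box$

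\medskip
When $\cB_n$ depends on constants $C$, $c$, we take $C$ and $1/c$ to be integers and form a countable union of null sets.

\begin{lemma}\label{L3}
The singular solutions for which one of $Q$, $S$, $Aq$ is $O(V^c)$, for some $c>0$, form a null set.
\end{lemma}

\emph{Proof.} By (\ref{ray}), $d\ln\theta/d\rho\leq-2(S/Y)^2=-2(d\sigma/d\rho)^2$. As $\theta=Y/V\leq Ce^{-3\rho}$, the Cauchy--Schwarz inequality gives $|\sigma|\leq Cn$ at $\rho=-n$. Hence $a^{\pm1},b^{\pm1}\leq e^{Cn}$. By (\ref{con}) and (\ref{est}), $M+V^2W$ is bounded, so $|A|,|q|\leq e^{Cn}$. Also $|S|,|Aq|\leq C$.

For $\delta\leq R^2$, the region $\{|A|,|q|\leq R,\ |Aq|\leq\delta\}$ has area $4\delta\,[1+\ln(R^2/\delta)]$. If in addition one of $|S+Aq|$, $|S|$, $|Aq|$ is at most $Ce^{-3cn}$, the data lie in a set of volume $O(n^2e^{-3cn})$. Lemma~\ref{L2} applies. \hfill$\Box$

\medskip
In particular, by Lemma~\ref{L1}, \emph{$Q_0\neq0$ for almost every singular solution}.

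\subsection{Horizon and Kasner types}

\textbf{\emph{Horizon type.}} Put $u=-\tau$. For each small $\ve>0$ we have $a\leq Ce^{-(P_0-\ve)u}$ and $b^{\pm1}\leq Ce^{\ve u}$. By (\ref{t1}) and (\ref{Wb}), $|A'|\leq Ca^2|q|$. Therefore $\Phi=|A|+e^{-P_0u}|q|$ satisfies
\[
d\Phi/du\leq Ce^{-(P_0-4\ve)u}\,\Phi
\]
and is bounded. So $A$ is bounded, and then $|q|\leq Ce^{4\ve u}$.

It follows that $A'$ and $F'$ decay exponentially in $u$. Since $F_0=0$, so does $F$, and $b$ has a positive limit. Integrability of $M$ now forces $A\to0$, exponentially fast, and $q$ converges. Thus $Aq=O(V^c)$, and \emph{the horizon type is null}.

\medskip
\textbf{\emph{Kasner type.}} Here $F>0$ near the beginning and $b\to0$. Since $(\ln N)'=M/F$ is integrable, $N$ has a positive limit. Then $a^2b=NF$ and $b\dot b^2=F/N$ have positive limits, so
\be
a\sim a_0\,t^{-1/3}\,,\qquad b\sim b_0\,t^{2/3}\,.
\label{kas}
\ee
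The flux has a limit $q_0$, with
\[
|q-q_0|\leq m^2\Bigl(\int_{-\infty}^\tau b^4A^2d\tau\Bigr)^{1/2}\Bigl(\int_{-\infty}^\tau b^4d\tau\Bigr)^{1/2}=o(b^2)\,.
\]
If $q_0=0$, then $D\to0$ and $A_b=NW_D$ is bounded. Hence $Aq=O(b^2)=O(V^{4/3})$, and \emph{these solutions are null}.

Let $q_0\neq0$. Since $V^2W\,d\tau=Nb^2W\,db$, (\ref{est}) gives $\int_0b^2W(q/b^2)\,db<\infty$. For any constant $\lambda>0$,
\be
\int_0^{\sqrt\lambda}b^2\,W(\lambda/b^2)\,db=\tfrac12\,\lambda^{3/2}\,{\cal I}\,.
\label{self}
\ee
As $W$ increases with $|D|$, \emph{the Kasner type with $q_0\neq0$ is possible only if ${\cal I}<\infty$}. In this case $A$ also converges, because $|A_b|\leq2Nb^2W/|q|$.

\subsection{The degenerate type}

We may assume $Q_0\neq0$. Since $S\to0$, we have $Aq\to Q_0$, and
\[
(\ln|A|)'=\frac{V^2DW_D}{Aq}\,,\qquad (\ln|q|)'=-\frac{2M}{Aq}
\]
are integrable by (\ref{est}). Thus \emph{the vecton freezes}: $A\to A_0\neq0$ and $q\to q_0\neq0$. Integrability of $M$ now means $\int b^4d\tau<\infty$. As $(\ln b)'$ is bounded, $b\to0$.

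By convexity, $W(D)/D$ has a limit $\ell\in(0,\infty]$ as $D\to+\infty$. If ${\cal I}=\infty$, then $\ell=\infty$. There are three cases.

\medskip
\textbf{\emph{The case $\ell<\infty$.}} This includes the affine model. Here $b^2W$ is bounded, so $|F'|\leq Ca^2b^2$, and $F=O(V^{1/2})$ by (\ref{est}). From (\ref{Y}),
\[
\frac{dY^2}{d\ln V}=2Y'\leq4F(2P+F)+2\La V^2\leq CV^{1/2}\,.
\]
As $Y\to0$, we get $Y=O(V^{1/4})$ and $S=Y-3F=O(V^{1/4})$. These solutions are null by Lemma~\ref{L3}.

\medskip
In the other two cases $b^2W\to\infty$. So $F'>0$ near the beginning, and $F>0$ there because $F_0=0$. The $b$-representation therefore holds down to $b=0$. Both $F$ and $N$ increase with $b$.

\medskip
\textbf{\emph{The case $\ell=\infty$, ${\cal I}<\infty$.}} Take $C$ with $|A|,|q|,N\leq C$ for small $b$. By (\ref{b1}) and (\ref{self}),
\[
F(b)\leq N(b)\,\delta(b)\,,\qquad \delta(b)\equiv\int_0^b[\,\tilde b^2W(C/\tilde b^2)+1\,]\,d\tilde b\;\to\;0\,.
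\]
The set $\{|A|,|q|,N\leq C,\ 0<F\leq N\delta(b)\}$ has volume $4C^3\delta(b)$ in the measure $dF\,d\ln N\,dA\,dq$. Choose a subsequence of sections on which these volumes are summable. By Lemma~\ref{L2}, these solutions are null as well.

\medskip
\textbf{\emph{The case ${\cal I}=\infty$.}} Put $s=-\ln b$ and $w=b^3W-Kb$. For large $s$ we have $0<w\leq Ce^s$, and $\int^\infty w\,ds=\infty$ by (\ref{self}). Equations (\ref{b1}) become
\be
F_s=-Nw\,,\qquad (\ln N)_s=-y\,,\qquad y\equiv\frac{m^2A^2e^{-4s}}{2F^2}\,,\qquad x\equiv\frac{Nw}{F}\,.
\label{s}
\ee
The constraint reads $2P/F+1=x+y$. So the instantaneous Kasner exponent along $z$ is
\be
p\equiv\frac{H_a}{\theta}=\frac{x+y-1}{x+y+3}\in(-\tfrac13,1)\,.
\label{p}
\ee
The value $-1/3$ corresponds to (\ref{kas}), and the value $1$ to a horizon. Equations (\ref{s}) also imply
\be
\Bigl(\frac1F\Bigr)_s=-\frac{2we^{4s}}{m^2A^2}\,N_s\,,\qquad\textrm{hence}\qquad
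\frac1{F(\tilde s)}\leq\frac1{F(s)}+Ce^{5\tilde s}N(s)\quad\textrm{for}\ \tilde s\geq s\,.
\label{id}
\ee
We proceed in three steps.

\emph{Step 1: $F$ is small infinitely often.} Since $F>0$, the integral $\int^\infty Nw\,ds$ is finite. As $N$ is monotone and $\int^\infty w\,ds=\infty$, we must have $N\to0$, that is, $\int^\infty y\,ds=\infty$. Therefore $F(s)\leq e^{-s}$ for arbitrarily large $s$; otherwise $y\leq Ce^{-2s}$. By monotonicity, $F(n)\leq e^{1-n}$ for infinitely many integers $n$.

\emph{Step 2: the approach to the horizon.} The sets
\[
\cB_n=\{\,|A|,|q|\leq C,\quad 0<F\leq e^{1-n},\quad |\ln N|\leq e^{n/2}\,\}
\]
have volume $O(e^{-n/2})$. By Lemma~\ref{L2} and Step~1, almost every solution under consideration satisfies
\be
\ln N(n)<-e^{n/2}\qquad\textrm{for infinitely many }n\,.
\label{drop}
\ee
For such a solution $y$ is unbounded, so $\limsup p=1$.

\emph{Step 3: the return to the Kasner state.} Take a large $n$ as in (\ref{drop}), and put $L_0=-\ln N(n+1)>e^{n/2}$. Integrating $y$ over $[n,n+1]$, where $F\leq F(n)$, gives $L_0\geq c\,e^{-4n}/F(n)^2$. Hence $1/F(n)\leq CL_0^{9/2}$.

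Apply (\ref{id}) on $[n,n+1]$ and then on $[n+1,L_0/6]$. The increments of $1/F$ are at most $Ce^{5n}\exp(-e^{n/2})$ and $Ce^{-L_0/6}$. Thus
\be
1/F\leq CL_0^{9/2}\qquad\textrm{on }[n,L_0/6]\,.
\label{Fbound}
\ee
At $s=L_0/6$ we obtain $x\leq CL_0^{9/2}e^{-5L_0/6}$ and $y\leq CL_0^9\,e^{-2L_0/3}$. Both tend to zero as $n\to\infty$, so $\liminf p=-1/3$.

\subsection{The self-energy criterion}

Let us collect the results. The horizon type is always null, and so are the Kasner type with $q_0=0$ and the degenerate type with $Q_0=0$. For ${\cal I}<\infty$ the rest of the degenerate type is null. For ${\cal I}=\infty$ the rest of the Kasner type is empty. This proves the following theorem, except for its last part, which is proved in the Appendix.

\begin{theorem}\label{T2}
Let $W$ be smooth, even, convex and satisfy (\ref{W}). Let $m>0$ and $K\in\{0,\pm1\}$. For almost every singular solution, as $t\to0$, we have $b\to0$, $A\to A_0$, $q\to q_0\neq0$. The energy density, and hence the invariant $G_{ij}G^{ij}$, tends to infinity. Moreover:
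\begin{itemize}
\item[\rm 1)] If ${\cal I}<\infty$, then $a\sim a_0t^{-1/3}$ and $b\sim b_0t^{2/3}$.
\item[\rm 2)] If ${\cal I}=\infty$, then $A_0\neq0$, and $p=H_a/\theta$ satisfies
\[
\liminf_{t\to0}p=-\tfrac13\,,\qquad\limsup_{t\to0}p=1\,.
\]
\item[\rm 3)] If $W=\La+D^2/2$, there is a sequence $s_j\to\infty$ of values of $s=-\ln b$ with
\be
\ln s_{j+1}=4s_j+O(\ln s_j)\,.
\label{tower}
\ee
For every small $\ve>0$, as $j\to\infty$, $p\to1$ uniformly on $[(1+\ve)s_j,(2-\ve)s_j]$, and $p\to-1/3$ uniformly on $[(2+\ve)s_j,(1-\ve)s_{j+1}]$.
\end{itemize}
\end{theorem}

For $W\asymp|D|^\nu$ at large $|D|$, with $1\leq\nu\leq2$, the singularity oscillates exactly when $\nu\geq3/2$. By (\ref{p}), in case 2) the ratio of the mass term to $\theta^2$ is $4y/(x+y+3)^2$. Since $y$ is unbounded and also comes close to zero, the cycle cannot be described with $m=0$. Indeed, for $m=0$ the function $N$ is constant and nothing oscillates.

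The affine model has $\nu=1$ and belongs to case 1). Its velocity $|\dot A|/a=|W_D|$ tends to the limiting value $\sqrt\La$, so the acceleration of the vecton suggested in \cite{F19} does occur. However, its energy density grows only as $t^{-4/3}$ and is negligible compared with $\theta^2\sim t^{-2}$.

\section{The low-energy regime}

We keep assumptions (\ref{W}) and put $B=A/a$. Equations (\ref{vec}) and (\ref{Q}) take the form
\be
\dot B=W_D-H_aB\,,\qquad \dot D=-m^2B-2H_bD\,,\qquad H_a-H_b=\frac QV-BD\,.
\label{BD}
\ee
The last relation expresses the shear through the vecton with no averaging.

Suppose that $\dot b>0$ and $\La b^2\geq K$ at some time $t_0$. For $K\leq0$ this holds for every expanding solution with a nonzero vecton, by (\ref{con}). Since $\dot F=a(b^2W-K)$, both inequalities persist. The constraint then gives $|S|\leq Y$ and $\theta>0$, while (\ref{ray}) bounds $\theta$ from above. So the solution exists for all $t>t_0$.

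\subsection{Universes with dark energy}

Let $\La=3h^2$ with $h>0$. We begin with Wald's argument \cite{Wald}. The constraint gives
\[
2\theta H_b\geq W+\mu-K/b^2\geq\La-K/b^2\,.
\]
The right-hand side is bounded below by a positive constant for $t\geq t_0+1$, so $b\to\infty$. By (\ref{ray}), $\limsup\theta\leq3h$. On the other hand,
\[
\theta^2=(H_a-H_b)^2+3\,(W+\mu-K/b^2)\,.
\]
Hence $H_a,H_b\to h$ and $B,D\to0$.

The first two equations in (\ref{BD}) can now be read as a linear system whose matrix converges. The limiting eigenvalues are $-\frac32h\pm(h^2/4-m^2)^{1/2}$. Therefore, for every $\ve>0$,
\[
|B|+|D|=O(e^{-(\gamma-\ve)t})\,,\qquad \gamma=\tfrac32h-{\rm Re}\,(h^2/4-m^2)^{1/2}\in(h,\tfrac32h]\,.
\]
For $K\neq0$, (\ref{Q}) gives $Q\sim Ka/h$, while $BD=o(b^{-2})$. For $K=0$, $Q$ is constant. The last relation in (\ref{BD}) then gives the rates in part 1) of Theorem~\ref{T3} below.

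\subsection{The vecton alone}

Let $\La=K=0$, with a nonzero vecton. Wald's argument does not apply. Isotropization is expected from averaging over the vecton oscillations \cite{Cem,Chase}, and we now prove it for all data.

By (\ref{ray}), $\theta=O(1/t)$. By the constraint, $H_a,H_b,B,D=O(1/t)$, and by (\ref{FP}), $\dot H_a,\dot H_b=O(t^{-2})$. Also $DW_D=2W\,[1+O(t^{-2})]$. Put $E=V(W+\mu)>0$ and $\eta=H_a-2H_b$. From (\ref{BD}),
\[
\dot E=\eta\,V(W-\mu)+O(t^{-3})E\,,\qquad \frac{d}{dt}(Aq)=2V(W-\mu)+O(t^{-2})E\,.
\]
Since $|Aq|=V|BD|\leq CE$, the function $\tilde E=E-\eta Aq/2$ satisfies $\tilde E=E\,[1+O(1/t)]$ and $d\ln\tilde E/dt=O(t^{-2})$. Thus $E=E_\infty+O(1/t)$ with $E_\infty>0$. In particular, $Aq$ and $S=Q-Aq$ are bounded.

Next,
\[
\dot Y=V(2\mu+3W-DW_D)=\tfrac32E-\tfrac14\,\frac{d}{dt}(Aq)+O(t^{-2})\,.
\]
So $Y\sim\frac32E_\infty t$ and $V\sim\frac34E_\infty t^2$. Let $\phi=\arg(D+imB)$. Then (\ref{BD}) gives $\dot\phi=m+O(1/t)$, and $Aq=(E_\infty/m)\sin2\phi+o(1)$. Substituting in $H_a-H_b=(Q-Aq)/V$ completes the proof of

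\begin{theorem}\label{T3}
Let $W$ be as in Theorem~\ref{T2}, and let $\dot b>0$, $\La b^2\geq K$ at some time. The solution exists for all later times, and as $t\to\infty$:
\begin{itemize}
\item[\rm 1)] If $\La=3h^2>0$, then $H_a,H_b\to h$. For $K\neq0$, $H_a-H_b\sim K/(hb^2)$. For $K=0$, $H_a-H_b=O(e^{-(2\gamma-\ve)t})$ for every $\ve>0$.
\item[\rm 2)] If $\La=K=0$ and the vecton is nonzero, then $H_a,H_b\sim2/(3t)$, the ratio $a/b$ has a positive limit, and
\[
t^2(H_a-H_b)=\frac{4Q}{3E_\infty}-\frac{4}{3m}\,\sin2\phi+o(1)\,,\qquad\dot\phi\to m\,.
\]
\end{itemize}
\end{theorem}

For $K\neq0$, part 1) agrees with the leading anisotropy obtained by iterations for the scalaron in \cite{F19}. In part 2) the order $t^{-2}$ cannot be improved for any solution, since the amplitude $4/(3m)$ does not depend on the data.

\section{Summary and open questions}

The constructive approach to cosmology needs neither flatness nor isotropy, and it extends to the vecton. For a prescribed kinetic energy, the generic beginning is decided by the single integral ${\cal I}$. The affine universe starts from a Kasner singularity, with the vecton at its limiting velocity. The linear one starts with infinitely many oscillations, whose scales form a tower of exponentials. Under the conditions of Theorem~\ref{T3}, both become isotropic.

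The oscillations belong to the pure vecton theory in the class (\ref{metric}). If one adds a free scalaron with $V\dot\psi=\Pi\neq0$, the proof of Lemma~\ref{L1} is unchanged, but now $F_0(2P_0+F_0)=\Pi^2/2$. Then $p$ converges, in agreement with \cite{BK}. According to \cite{Hen}, the longitudinal mode of an inhomogeneous vecton should play the same role. We have not treated general scalaron potentials near the singularity, or less symmetric universes. It would also be of interest to know whether the exceptional set in Theorem~\ref{T2} is nowhere dense.

\section{Appendix}

\subsection{The law of oscillations of the linear vecton}

We prove part 3) of Theorem~\ref{T2}. Take a degenerate solution with $Q_0\neq0$ that satisfies (\ref{drop}). For the linear model $w\asymp e^s$, so the coefficient of $-N_s$ in (\ref{id}) is $\asymp e^{5s}$. We work at large $s$, where $F,N\leq1$. All constants depend on the solution but not on the cycle considered.

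Call $r$ a \emph{starting point} if $L=-\ln N(r)$ satisfies
\[
3\ln L\leq r\leq L/2\,,\qquad F_*\equiv F(r)\geq L^{-5}\,.
\]
Starting points with arbitrarily large $L$ exist. Indeed, take $r=L_0/6$ in Step~3. By (\ref{Fbound}), $L_0\leq L\leq CL_0^9$, and the inequalities hold for large $L_0$. We now follow one cycle from a starting point with large $L$.

\medskip
\textbf{\emph{The Kasner epoch.}} Define $s_1>r$ by $F(s_1)=F_*/2$. On $[r,s_1]$,
\[
y\leq CL^{10}e^{-4s}\leq CL^{-2}e^{-4(s-r)}\,,
\]
so $N\asymp e^{-L}$. Then $F_*/2=\int_r^{s_1}Nw\,ds\asymp e^{s_1-L}-e^{r-L}$, and $e^{r-L}\leq e^{-L/2}$ is negligible compared with $F_*$. Therefore
\be
s_1=L+O(\ln L)\,,\qquad N(s_1)\,e^{s_1}\asymp F_*\,,\qquad x\asymp e^{s-s_1}\ \textrm{ on }[r,s_1]\,.
\label{ep}
\ee

\textbf{\emph{The bounce.}} Define $s_2>s_1$ by $N(s_2)=N(s_1)/2$. On $[s_1,s_2]$ we have $Nw\geq cF_*$, while $F$ falls by less than $F_*/2$. Hence $s_2-s_1\leq C$. Put $Z=F_*^2e^{4s_1}$, so that $\ln Z=4s_1+O(\ln s_1)$. By the identity in (\ref{id}),
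\[
\frac{1}{F(s_2)}-\frac{2}{F_*}\asymp e^{5s_1}N(s_1)\asymp\frac{Z}{F_*}\,,\qquad\textrm{so}\qquad \frac1{F(s_2)}\asymp\frac Z{F_*}\,.
\]

\textbf{\emph{The collapse and the return.}} For $s\geq s_2$, monotonicity of $F$ gives $y\geq cZe^{-4(s-s_1)}$. Thus $N(s_2+1)\leq e^{-cZ}$. By (\ref{id}), $1/F$ increases by at most $CZ/F_*$ on $[s_2,s_2+1]$, and by at most $Ce^{65s_1-cZ}=o(1)$ on $[s_2+1,13s_1]$. Consequently, on $[s_2,13s_1]$,
\be
\frac1F\asymp\frac Z{F_*}\leq e^{4s_1}\,,\qquad y\asymp Ze^{-4(s-s_1)}=\exp[\,8s_1-4s+O(\ln s_1)\,]\,.
\label{col}
\ee
On $[s_2+1,13s_1]$ we also have $x\leq Ce^{17s_1-cZ}=o(1)$.

At $r_+=13s_1$, integration of $y$ gives $L_+\equiv-\ln N(r_+)\asymp Z$. So $\ln L_+=4s_1+O(\ln s_1)$. By (\ref{col}), $r_+$ is again a starting point, with $L_+>2L$, and the construction repeats indefinitely.

Take the successive values of $s_1$ as the sequence in Theorem~\ref{T2}. The first relation in (\ref{ep}), applied to the next cycle, gives (\ref{tower}). By (\ref{col}), $y\to\infty$ on $[(1+\ve)s_j,(2-\ve)s_j]$, and $x+y\to0$ on $[(2+\ve)s_j,13s_j]$. The estimates for the next Kasner epoch give $x+y\to0$ on $[13s_j,(1-\ve)s_{j+1}]$. Formula (\ref{p}) completes the proof. \hfill$\Box$

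\begin{thebibliography}{99}

\bibitem{F19} A.T. Filippov, Constructing and solving cosmologies of early universes with dark energy and matter. I, arXiv:1905.09390.

\bibitem{F16} A.T. Filippov, A fresh view of cosmological models describing very early Universe: general solution of the dynamical equations, arXiv:1605.03948.

\bibitem{BL} O. Bechmann and O. Lechtenfeld, Class. Quantum Grav. {\bf 12} (1995) 1473.

\bibitem{BS} K.A. Bronnikov and G.N. Shikin, Grav. Cosmol. {\bf 8} (2002) 107.

\bibitem{CMS} M. Cadoni, S. Mignemi and M. Serra, Phys. Rev. D {\bf 84} (2011) 084046.

\bibitem{F11} A.T. Filippov, General properties and some solutions of generalized Einstein--Eddington affine gravity I, arXiv:1112.3023.

\bibitem{BI} M. Born and L. Infeld, Proc. Roy. Soc. A {\bf 144} (1934) 425.

\bibitem{HHK} T. Hale, R.A. Hennigar and D. Kubiz\v{n}\'ak, Excising Cauchy horizons with nonlinear electrodynamics, arXiv:2506.20802.

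\bibitem{CGLY} R.-G. Cai, C. Ge, L. Li and R.-Q. Yang, Inside anisotropic black hole with vector hair, arXiv:2112.04206.

\bibitem{Hen} M. Henneaux, The final Kasner regime inside black holes with scalar or vector hair, arXiv:2202.04155.

\bibitem{DHS} M. De Clerck, S.A. Hartnoll and J.E. Santos, Mixmaster chaos in an AdS black hole interior, arXiv:2312.11622.

\bibitem{DGZ} E.E. Donets, D.V. Gal'tsov and M.Yu. Zotov, Phys. Rev. D {\bf 56} (1997) 3459.

\bibitem{BLM} P. Breitenlohner, G. Lavrelashvili and D. Maison, Mass inflation and chaotic behaviour inside hairy black holes, arXiv:gr-qc/9703047.

\bibitem{HZ} S.A. Hartnoll and A. Zhiboedov, A veiled BKL singularity and its holographic probes, arXiv:2611.41791.

\bibitem{HHKS} S.A. Hartnoll, G.T. Horowitz, J. Kruthoff and J.E. Santos, Gravitational duals to the grand canonical ensemble abhor Cauchy horizons, arXiv:2006.10056.

\bibitem{LV} W. Li and M. Van de Moortel, Kasner bounces and fluctuating collapse inside hairy black holes with charged matter, arXiv:2302.00046.

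\bibitem{RT} A.D. Rendall and K.P. Tod, Class. Quantum Grav. {\bf 16} (1999) 1705.

\bibitem{CH} S. Calogero and J.M. Heinzle, Bianchi cosmologies with anisotropic matter: locally rotationally symmetric models, arXiv:0911.0667.

\bibitem{CLY} R.-G. Cai, L. Li and R.-Q. Yang, No inner-horizon theorem for black holes with charged scalar hairs, arXiv:2009.05520.

\bibitem{GHS} G.W. Gibbons, S.W. Hawking and J.M. Stewart, Nucl. Phys. B {\bf 281} (1987) 736.

\bibitem{Wald} R.M. Wald, Phys. Rev. D {\bf 28} (1983) 2118.

\bibitem{Cem} J.A.R. Cembranos, C. Hallabrin, A.L. Maroto and S.J. N\'u\~nez Jare\~no, Isotropy theorem for cosmological vector fields, arXiv:1203.6221.

\bibitem{Chase} T. Ferreira Chase and D. L\'opez Nacir, Ultralight vector dark matter, anisotropies and cosmological adiabatic modes, arXiv:2311.09373.

\bibitem{BK} V.A. Belinskii and I.M. Khalatnikov, Sov. Phys. JETP {\bf 36} (1973) 591.

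\end{thebibliography}

\end{document}
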